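\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\w}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Diamond patterns in Nottingham algebras]{The diamond patterns of Nottingham algebras in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B50; secondary 17B70, 17B65}
\keywords{Modular Lie algebra, graded Lie algebra, thin Lie algebra}

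\begin{abstract}
We classify the infinite-dimensional thin Lie algebras whose second diamond occurs in degree $q$, for every power $q>3$ of an odd characteristic $p$. A classification has previously been stated for $p>3$ and $q>5$. Besides settling the cases $p=3$ and $q=5$, we find that the earlier list must be enlarged, in every characteristic, by an infinite family of soluble algebras.

In particular, we determine where the earliest diamond of finite type can follow a run of diamonds of infinite type. If that happens in degree $(p^s+1)(q-1)+1$ with $s\ge1$, then the algebra is unique when the type is nonzero, and there are exactly two algebras when the type is zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A graded Lie algebra $L=\bigoplus_{i\ge1}L_i$ over a field $\F$ is {\em thin} if $\dim L_1=2$ and the {\em covering property} holds, that is, $[uL_1]=L_{i+1}$ whenever $0\ne u\in L_i$. Our thin algebras will always have infinite dimension. Their components have dimension one or two, and those of dimension two are the {\em diamonds}. We call $L$ a {\em Nottingham algebra} if $\F$ has odd characteristic $p$ and the second diamond is $L_q$, where $q>3$ is a power of $p$. This is the range considered in~\cite[Section~2]{AM07}. The later papers~\cite{AMdist,AM22,ACM} require $p>3$ and $q>5$.

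Each diamond after $L_1$ has a {\em type} in $\F\cup\{\infty\}$, where the types $0$ and $1$ are reserved for certain one-dimensional components, the {\em fake diamonds}. Algebras whose finite types form an arithmetic progression were constructed in~\cite{Car97,Avi,AM07,AM14}, and uniqueness theorems for those with no diamond of infinite type are in~\cite{Car97,Car99,CM04}. Young~\cite{Young} classified, for $p>3$, the algebras with a fake third diamond. Avitabile and Mattarei proved in~\cite{AMdist} that consecutive diamonds are $q-1$ degrees apart, if fake diamonds are suitably interpreted. In~\cite{AM22} they showed that when $L_{2q-1}$ has infinite type, the next diamond of finite type has degree $a(q-1)+1$ with $a=p^s+1$ or $a=2p^s$. They also showed that in the former case a nonzero type determines $L$. The strongest result to date is the classification stated by Avitabile, Caranti and Mattarei~\cite{ACM} for $p>3$ and $q>5$, which builds on all this work.

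We give a self-contained classification for all odd $p$ and all $q>3$. To state it, let $\mu_1,\mu_2,\ldots$ be a sequence in $\F\cup\{\infty,\bullet\}$. Put $m_1=q$, and put $m_{k+1}=m_k+q$ if $\mu_k=\bullet$, and $m_{k+1}=m_k+q-1$ otherwise. We say that $L$ has {\em pattern} $(\mu_k)$ if its diamonds after $L_1$, fake ones included, are the $L_{m_k}$, and $L_{m_k}$ has type $\mu_k$, where $\bullet$ counts as type $1$.

\begin{theorem}\label{thm:main}
Let $\F$ be a field of odd characteristic $p$, and let $q>3$ be a power of $p$. Up to isomorphism, the Nottingham algebras over $\F$ with second diamond $L_q$ are exactly the following, where $Q=p^s$ with $s\ge0$.
\begin{itemize}
\item[(a)] $\cA(Q,\lambda)$, for $\lambda\in\F$, with $\mu_{iQ+1}=i(\lambda+1)-1$ for $i\ge0$, and all other $\mu_k=\infty$.
\item[(b)] $\cN(Q)$, for $Q>1$, with $\mu_{iQ+1}=-1$ for $i\ge0$, and all other $\mu_k=\bullet$.
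\item[(c)] $\cT(M,X,Y)$, where $M$ is an infinite-dimensional graded Lie algebra of maximal class, generated by a basis $X,Y$ of $M_1$, in which each $M_k$ with $k\ge2$ is centralized by $X$ or by $Y$. Here $\mu_1=-1$, and $\mu_k$ is $\bullet$ or $\infty$ in those two respective cases.
\item[(d)] $\cS(Q)$, with $\mu_1=-1$, $\mu_{Q+1}=0$, $\mu_{iQ+1}=\bullet$ for $i\ge2$, and all other $\mu_k=\infty$.
\item[(e)] For $p=3$ only: $\cE(Q)$, for $Q\ge9$, whose pattern repeats the block $-1,0,\bullet,\ldots,\bullet,1$ of length $Q$; and $\cE(1)$, whose diamonds after $L_1$ have type $-1$ and degrees $q+i(q-3)$ for $i\ge0$.
\item[(f)] For $q=5$ only: the loop algebra $\cC$ of type $A_2$ of~\cite{CMNS}, with diamonds in the degrees congruent to $\pm1$ modulo $6$.
\end{itemize}
These algebras are pairwise non-isomorphic, if in~(c) the triples $(M,\F X,\F Y)$ are taken up to isomorphism.
\end{theorem}

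The algebras in~(a) are those of~\cite{Car97,Avi,AM07,AM14}. Those in~(b) and~(c) correspond to Young's Nottingham deflations and to his algebras $\cT_{q,1}(M)$ and $\cT_{q,2}(M)$, with their limits, and $\cS(1)$ is his $\mathcal L_{0,q}$.

The algebras $\cS(Q)$ with $Q>1$ appear to be new. They are not among the families which make up the classification in~\cite{ACM} (see Sections~3--5 there). Indeed, their third diamond is not fake, they are not regular in the sense of that paper, and their first fake diamond has type $0$ in degree $(Q+1)(q-1)+1$, whereas that of $\cT_{q,2}(M)$ has type $1$ in a degree congruent to $1$ modulo $q-1$.

Some facts about the small cases were known, and are reported in~\cite[Section~2]{AM07}. Young observed that $\cC$ is the only algebra with $q=5$ whose third diamond comes too early. On computational evidence he also described a family $T(q,r)$ in characteristic three, for which a construction is announced in~\cite{AM07}. We expect that family to be the one in~(e), and claim no priority for its existence. What is new in the small cases is that there is nothing else.

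Theorem~\ref{thm:main} gives the following form of the results of~\cite{AM22} on position and uniqueness, with no restriction on $p$, $q$ or the type beyond our standing ones.

\begin{theorem}\label{thm:earliest}
Let $L$ be a Nottingham algebra and let $a>2$. Suppose that $L_{k(q-1)+1}$ is a diamond of infinite type for $1<k<a$, and of finite type $\lambda$ for $k=a$. Then, for some power $Q>1$ of $p$, either $a=Q+1$, or $a=2Q$ and $\lambda=1$. If $a=Q+1$ and $\lambda\ne0$ then $L\cong\cA(Q,\lambda)$. If $a=Q+1$ and $\lambda=0$ then there are exactly two possibilities, $\cA(Q,0)$ and $\cS(Q)$.
\end{theorem}

In particular, the extra relation imposed for $\lambda=0$ in the last remark of~\cite{AM22} cannot be omitted. We do not treat finite presentations, or the finite-dimensional refinements in~\cite{AM22}. Nor do we treat $q=3$, where the second diamond is $L_3$ and the problem has a different nature.

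Our method is to gather the elements $[ux^i]$ into a generating function, so that each diamond is encoded by a form of small degree in two variables. This is a truncated version of the $\lambda$-bracket of Lie conformal algebras~\cite{Kac}, and several of our constructions are of the kind introduced by Gelfand and Dorfman~\cite{GD}. A different polynomial method for thin algebras appears in~\cite{Mat}. The only outside results used for Theorem~\ref{thm:main} are a theorem of Caranti and Jurman, recalled below, and the existence of $\cC$.

\section{Nottingham algebras}\label{sec:types}

Lie products are left-normed, and $[ux^i]$ stands for $[ux\cdots x]$ with $i$ copies of $x$. We use the identity
\[
[u[yx^n]]=\sum_{i=0}^n(-1)^i\binom ni[ux^iyx^{n-i}],
\]
and the fact that a positive integer $N$ is a power of $p$ if $p$ divides $\binom Ni$ for all $0<i<N$. Congruences are modulo $p$ unless we say otherwise.

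Let $L$ be a Nottingham algebra. Its centre is zero, by the covering property. By~\cite{CJ} (see also~\cite[Section~2]{AM07}) some nonzero $y\in L_1$ centralizes $L_2,\ldots,L_{q-2}$. Complete it to a basis $x,y$ of $L_1$, so that
\begin{equation}\label{eq:first}
[yx^iy]=0\qquad\text{for }0\le i\le q-3,
\end{equation}
and $v_1=[yx^{q-2}]$ spans $L_{q-1}$. We normalize $x$ as in~\cite{Car97}. From $[yx^{q-3}[xyy]]=0$ we get $[v_1yy]=0$, so $[v_1yx]$ spans $L_{q+1}$. Expanding the product of $[yx^{(q-1)/2}]$ with itself gives $[v_1xy]=-\frac12[v_1yx]$. Adding a unique multiple of $y$ to $x$ we can therefore arrange $[v_1xx]=0$. Now $x$ and $y$ are determined up to scalars, and the derivation $(\ad x)^q$ is zero because it kills both.

Suppose $v$ spans $L_{m-1}$ and $[vxx]=0=[vyy]$. Following~\cite{CM04}, $L_m$ is a diamond of {\em type} $\mu\in\F$ if $\mu[vyx]=(1-\mu)[vxy]$, and of type $\infty$ if $[vyx]=-[vxy]$. Type $0$ means $[vx]=0$ and type $1$ means $[vy]=0$. A fake diamond $L_m$ of type $1$ may equally be read as a fake diamond $L_{m+1}$ of type $0$, and is counted only once in a pattern.

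\subsection{The distance between diamonds}
The next result replaces the main theorem of~\cite{AMdist}, which does not extend as it stands to $p=3$ or $q=5$.

\begin{prop}\label{prop:chains}
There are nonzero homogeneous elements $w_1=y,w_2,\ldots$, integers $r_k\in\{0,1,2,3\}$ and scalars $\theta_k,\gamma_k$ with the following properties, where $n_k=q-1-r_k$ and $v_k=[w_kx^{n_k}]$. Each $[w_kx^i]$ with $1\le i\le n_k$ spans a component of $L$, we have $[w_kx^iy]=0$ for $0\le i<n_k$, and
\[
[v_ky]=w_{k+1},\qquad [v_kxy]=\theta_k[w_{k+1}x],\qquad [v_kxx]=\gamma_k[w_{k+1}x].
\]
Moreover,
\begin{itemize}
\item[(a)] $r_1=1$ and $\theta_1=-1/2$;
\item[(b)] if $r_k=0$ or $r_{k+1}=2$ then $\theta_k=0$;
\item[(c)] if $r_{k+1}=3$ then $\theta_k=-1/2$ and $\theta_{k+1}=-2$;
\item[(d)] $\gamma_k=0$, except possibly when $q=5$ and $(r_k,r_{k+1})=(2,3)$.
\end{itemize}
\end{prop}

\begin{proof}
We have seen~(a). Suppose $v_k$ has been found, with $n_k\ge1$. From $[w_kx^{n_k-1}[xyy]]=0$ we get $[w_{k+1}y]=0$. Hence $[w_{k+1}x]$ spans its component, which defines $\theta_k$ and $\gamma_k$. As long as $y$ kills $[w_{k+1}x^i]$, the next component is spanned by $[w_{k+1}x^{i+1}]$. Since $(\ad x)^q=0$ there is a least $n_{k+1}$ with $[w_{k+1}x^{n_{k+1}}y]\ne0$, and $1\le n_{k+1}\le q-1$. If $r_k=0$ then $[v_kx]=0$, so $\theta_k=0$.

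Assume inductively that $r_k\le3$. Write $v=v_k$, $\theta=\theta_k$, $\theta'=\theta_{k+1}$, $n=n_{k+1}$, $r=r_{k+1}$, and suppose $r\ge2$. We have $[vx^iy]=0$ for $2\le i\le n$, and $[vx^{n+1}yy]=0$. Hence~\eqref{eq:first} yields
\begin{align*}
0&=[vx[yx^{n-1}y]]=\theta\bigl(1+(-1)^n\bigr)w_{k+2},\\
0&=[v[yx^ny]]=\bigl(1-(-1)^n-n\theta\bigr)w_{k+2},\\
0&=[vx[yx^ny]]=\theta(2\theta'-n)[w_{k+2}x]\qquad\text{if $n$ is odd.}
\end{align*}
Thus $\theta=0$ if $r$ is even, while $n\theta=2$ and $2\theta'=n$ if $r$ is odd. This proves~(b) and~(c).

For $l\in\{n,n+1\}$ and $1\le j\le q-3-l$ we have $j\le n_k$, and expanding $[w_kx^{n_k-j}[yx^{l+j}y]]=0$ gives
\begin{equation}\label{eq:back}
\left(\binom{l+j}{j}-\theta\binom{l+j}{j+1}\right)[w_{k+1}x^ly]=0.
\end{equation}
If $r\ge4$ is even, take $l=n$. Since $\binom{n+j}j\equiv(-1)^j\binom rj$, we find $\binom rj\equiv0$ for $1\le j\le r-2$, and for $j=r-1$ by symmetry. Then the even number $r$ is a power of $p$, which is absurd. If $r\ge5$ is odd, then $\theta'\neq0$, and $l=n+1$, $j=1$ gives $n\equiv-2$. So $\theta=-1$ and $r\equiv1$. Now $l=n$, $j=r-2$ gives $0\equiv\binom{q-2}{r-1}\equiv r$, a contradiction. Hence $r\le3$.

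Finally, $[w_kx^{n_k+n_{k+1}+1}]=\gamma_kv_{k+1}$, so $\gamma_k\ne0$ forces $r_k+r_{k+1}\ge q$. Then $q=5$ and $r_{k+1}\ge2$. If $r_k=3$ then $\theta_k=-2$, which contradicts~(b) or~(c) in characteristic five. This proves~(d).
\end{proof}

If $\theta_k=0$ then $\gamma_k=0$, so $[v_kx]$ is central and hence zero. Otherwise $[v_kx]$ and $w_{k+1}$ are independent, as $y$ kills only the latter. Put $d_k=q-r_k$ in the first case and $d_k=q-r_k+1$ in the second. Then $d_k\ge q-2$, and $x$ and the $[w_kx^i]$ with $0\le i<d_k$ form a basis of $L$. Conversely, a graded Lie algebra with such a basis and such relations, with all $\gamma_k=0$, is thin: the products of $c[v_kx]+c'w_{k+1}$ with $x$ and $y$ are $c'[w_{k+1}x]$ and $c\theta_k[w_{k+1}x]$.

\begin{rem}\label{rem:gamma}
In proving Theorem~\ref{thm:main} we may assume that all $\gamma_k$ vanish. Indeed, filter $L$ by the powers of the ideal generated by $y$. The $k$th power is spanned by the $[w_lx^i]$ with $l\ge k$. So the associated graded algebra is a Nottingham algebra with the same $r_k$ and $\theta_k$, and with all $\gamma_k=0$. Our classification of such algebras will show that $(r_k,r_{k+1})=(2,3)$ never occurs, and then $\gamma_k=0$ in $L$ by~(d). We make this assumption from now on, so that $[w_kx^{d_k}]=0$.
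\end{rem}

\subsection{The symbol of a diamond}
Extend scalars by commuting variables $\xi,\eta,\nu$ whose $q$th powers are zero. These relations are preserved by linear changes of variables. The letter $\sigma$ will always denote the sum of the variables in use. Let $\rho$ be the operator $u\mapsto[ux]$, and define
\[
u(\xi)=(\rho-\xi)^{q-1}u=\sum_{i=0}^{q-1}\xi^i[ux^{q-1-i}].
\]
Then $(\rho-\xi)u(\xi)=0$, that is, $[ux](\xi)=\xi u(\xi)$. By the Leibniz rule $(\rho-\xi-\nu)[u(\xi),v]=[u(\xi),(\rho-\nu)v]$, and iterating we get
\begin{equation}\label{eq:gen}
[u(\xi),v(\nu)]=\sum_{i=0}^{q-1}\xi^i\,[ux^{q-1-i}v](\xi+\nu).
\end{equation}
Hence the action of $y$ on our basis is equivalent to the equations
\begin{equation}\label{eq:symbol}
[w_k(\xi),y(\nu)]=P_k(\xi,\nu)\,w_{k+1}(\sigma),\qquad P_k=\xi^{r_k}+\theta_k\xi^{r_k-1}\sigma.
\end{equation}
We call $P_k$ the $k$th {\em symbol} of $L$. We allow ourselves to rescale the $w_k$, so symbols matter only up to nonzero scalars. The sequence of symbols is an invariant of $L$ and determines $L$. The exact power of $\xi$ dividing $P_k$ is $\xi^{q-d_k}$.

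Put $\ell_\mu=\xi+\mu\nu$ for $\mu\in\F$, and $\ell_\infty=\nu$, $\ell_\bullet=1$. We always take $P_1=\ell_{-1}=\xi-\nu$. By Proposition~\ref{prop:chains} every symbol is one of
\[
1,\qquad \ell_\mu\ \text{ or }\ \xi\ell_\mu\quad(\mu\in\F\cup\{\infty\},\ \mu\ne1),\qquad \xi^2\ell_2 .
\]
A quadratic symbol is preceded by a power of $\xi$ (possibly $1$), and the cubic one by a multiple of $\ell_{-1}$.

Because $[ux](\sigma)=\sigma u(\sigma)$, a factor $\xi$ in one of the equations~\eqref{eq:symbol} plays the same role as a factor $\sigma=\ell_1$ in the previous one. This reflects the two readings of a fake diamond. Comparing with the definition of type, $L$ has pattern $(\mu_k)$ precisely when its symbols arise from $\ell_{\mu_1},\ell_{\mu_2},\ldots$ by moving each factor $\ell_1$ into the next term as a factor $\xi$.

\section{Construction of the algebras}\label{sec:existence}

Suppose a Lie algebra contains $x$ and nonzero elements $w_1=y,w_2,\ldots$ with $[w_kx^q]=0$, which satisfy~\eqref{eq:symbol} for polynomials $P_k$ of the shapes listed above, with $P_1=\ell_{-1}$. Suppose also that the sum of $\F x$ and the subspaces $\sum_i\F[w_kx^i]$ is direct. By~\eqref{eq:gen} this sum is the subalgebra generated by $x$ and $y$, it is graded, and the $[w_kx^i]$ with $i\ge d_k$ span an ideal of it. The quotient is a Nottingham algebra with symbols $P_k$. We now exhibit such elements. Whenever a factor $\sigma$ appears on a right-hand side, it is to be moved into the next equation, by replacing $w_{k+1}$ with $[w_{k+1}x]$.

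Let $O$ be the divided power algebra with basis $Z^{(i)}$, $i\ge0$, and let $\partial$ be its standard derivation. Our Lie algebras will have the form $V\otimes O$, extended by an element $x$ with $[Fx]=\partial F$. For $v\in V$ the generating function of $vZ^{(q-1)}$ is $v\exp(\xi Z)$, where $\exp(\xi Z)=\sum_i\xi^iZ^{(i)}$. We abbreviate it to $v(\xi)$.

Let $B$ be the polynomial ring in $t$ over the divided power algebra with basis $z^{(j)}$, $0\le j<Q$. Put $\delta=\partial/\partial z$ and $\beta_{iQ+1-j}=t^iz^{(j)}$, so that $\beta_1=1$ and
\[
(\delta\beta_k,\ \beta_k\beta_2)=
\begin{cases}
(0,\ \beta_{k+1})&\text{if }k\equiv1\pmod Q,\\
(\beta_{k+1},\ 0)&\text{otherwise.}
\end{cases}
\]
Recall that commuting derivations $\partial,D$ of a commutative algebra define a Lie bracket $\partial F\cdot DG-DF\cdot\partial G$, their Poisson bracket.

\smallskip\noindent{\em The algebras $\cA(Q,\lambda)$.}
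On $B\otimes O$ put $D=\delta-(\lambda+1)\beta_2t\,\partial/\partial t$, $\Delta=D+\beta_2$, and $[F,G]=\partial F\cdot\Delta G-\Delta F\cdot\partial G$. To check the Jacobi identity, adjoin an invertible indeterminate $u$ with $Du=\beta_2u$ and $\partial u=0$. Then $F\mapsto uF$ carries our bracket to the Poisson bracket of $\partial$ and $u^{-1}D$. With $y=Z^{(q-1)}$, the product $[\beta_k(\xi),y(\nu)]$ equals $\ell_{i(\lambda+1)-1}\,\beta_{k+1}(\sigma)$ if $k=iQ+1$, and $-\nu\beta_{k+1}(\sigma)$ otherwise.

\smallskip\noindent{\em The algebras $\cN(Q)$.}
On $B\otimes O$ take the bracket of vector fields $[F,G]=DF\cdot G-F\cdot DG$, where $D=\delta+\beta_2\partial$, and let $y=Z^{(q-1)}$. Then $[\beta_k(\xi),y(\nu)]$ equals $(\xi-\nu)\beta_{k+1}(\sigma)$ if $k\equiv1\pmod Q$, and $\beta_{k+1}(\sigma)$ otherwise.

\smallskip\noindent{\em The algebras $\cT(M,X,Y)$.}
In $M\otimes O$ take $y=YZ^{(q-1)}+XZ^{(q-2)}$. Then $y(\nu)=(Y+\nu X)\exp(\nu Z)$. Hence $P_1=\xi-\nu$, and for $k\ge2$ we have $P_k=1$ or $\nu$ according as $X$ or $Y$ centralizes $M_k$.

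\smallskip\noindent{\em The algebras $\cS(Q)$.}
Let $\bar B$ be a copy of $B$. Make $K=\F X\oplus\bar B\oplus B$ into a soluble Lie algebra, with $B$ and $\bar B$ abelian, by setting
\[
[f,X]=\delta f,\qquad [\bar f,X]=\overline{\delta f},\qquad [f,\bar g]=fg\qquad(f,g\in B).
\]
In $K\otimes O$ take
\begin{align*}
y&=\bar\beta_2Z^{(q-1)}+XZ^{(q-2)}+\beta_1Z^{(q-3)},\\
w_k&=\overline{\delta\beta_k}\,Z^{(q-1)}-\beta_kZ^{(q-2)}\qquad\text{for }2\le k\le Q+1,
\end{align*}
and $w_k=\beta_kZ^{(q-1)}$ for $k>Q+1$. Then $y(\nu)=(\bar\beta_2+\nu X+\nu^2\beta_1)\exp(\nu Z)$, and $w_k(\xi)=(\overline{\delta\beta_k}-\xi\beta_k)\exp(\xi Z)$ for $2\le k\le Q+1$. We find
\begin{align*}
[y(\xi),y(\nu)]&=(\nu-\xi)\,w_2(\sigma),\\
[w_k(\xi),y(\nu)]&=\nu\,w_{k+1}(\sigma)\qquad\text{for }2\le k\le Q,\\
[w_{Q+1}(\xi),y(\nu)]&=-\xi\,w_{Q+2}(\sigma).
\end{align*}
For $k>Q+1$ the symbol is $1$ if $k\equiv1\pmod Q$, and $\nu$ otherwise, as required.

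\smallskip\noindent{\em The algebras $\cE(Q)$.}
If $p=3$ then $D=\delta+\beta_2\partial^3$ is a derivation of $B\otimes O$. Take the Poisson bracket of $\partial$ and $D$, modulo the central element $1$, and let $y=Z^{(q)}$. Then $\partial y(\nu)=\exp(\nu Z)$ and $Dy(\nu)=\nu^2\beta_2(\nu)$, so $[y(\xi),y(\nu)]=(\nu^2-\xi^2)\beta_2(\sigma)$. For $k\ge2$ the product $[\beta_k(\xi),y(\nu)]$ equals $\xi(\nu^2-\xi^2)\beta_{k+1}(\sigma)$ if $k\equiv1\pmod Q$, and $-\beta_{k+1}(\sigma)$ otherwise. For $Q\ge9$ this gives the stated pattern. For $Q=1$ it gives $P_k=\xi^2\ell_{-1}=\xi^2\ell_2$ for all $k\ge2$, which describes $\cE(1)$. (For $Q=3$ it gives $\cA(1,0)$ again.)

\smallskip
For the existence of $\cC$ in characteristic five see~\cite{CMNS} and~\cite[Section~2]{AM07}. As $L_7$ is a diamond it has $r_2=3$. Thus all the algebras in Theorem~\ref{thm:main} exist. They have distinct sequences of symbols, which proves the last assertion of that theorem.

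\section{General calculations with symbols}\label{sec:calculations}

Fix a Nottingham algebra $L$. Given forms $R_1,R_2,\ldots$ in two variables, we define polynomials $\w{R_1,\ldots,R_k}$ in two variables recursively, starting with $\w{R_1}=R_1$. Put
\begin{multline*}
\Omega(R_1,\ldots,R_{k+1})=\w{R_1,\ldots,R_k}(\xi,\eta)\,R_{k+1}(\xi+\eta,\nu)\\
-R_1(\xi,\nu)\,\w{R_2,\ldots,R_{k+1}}(\xi+\nu,\eta).
\end{multline*}
Unless we say otherwise, $\Omega$ is regarded as a polynomial in $\xi,\sigma,\nu$, through $\eta=\sigma-\xi-\nu$. In those variables $P_k(\eta,\nu)$ has degree $r_k$ in $\nu$, and its leading coefficient is a nonzero scalar $c$. We define $\w{R_1,\ldots,R_{k+1}}(\xi,\sigma-\xi)$ as $c^{-1}$ times the coefficient of $\nu^{r_k}$ in $\Omega$.

The polynomial $\w{R_1,\ldots,R_k}$ is linear in each entry, and depends on $L$ only through $P_1,\ldots,P_{k-1}$. It is zero or homogeneous of degree $\sum_i\deg R_i-(r_1+\cdots+r_{k-1})$. We usually express it in terms of $\xi$ and $\sigma$. To compute $\Omega$ one then replaces $\sigma$ by $\sigma-\nu$ in the first bracket, and $\xi$ by $\xi+\nu$ in the second. We write $P_{i,k}=\w{P_i,\ldots,P_{i+k-1}}$.

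\begin{definition}
A {\em window} is a list of forms obtained from consecutive symbols of $L$ by the following operations: rescaling an entry; moving a factor $\xi$ from an entry into the previous one as a factor $\sigma$; multiplying or dividing the first entry by $\xi$; multiplying the last entry by $\sigma$.
\end{definition}

In particular, a final symbol of degree at most one can always be entered as a linear form, with $\ell_1$ standing for the symbol $1$.

\begin{lemma}\label{lemma:rules}
We have $[w_i(\xi),w_k(\eta)]=P_{i,k}(\xi,\eta)\,w_{i+k}(\sigma)$, and the following hold.
\begin{itemize}
\item[(a)] For each window $W$ of length $k+1$, the difference $\Omega(W)-P_k(\eta,\nu)\w{W}$ lies in the ideal $(\xi^{q-2},\sigma^{q-2},\nu^q)$. So if $\deg\Omega(W)\le q-3$, and in particular if $\deg\Omega(W)\le2$, then $\Omega(W)$ is $P_k(\eta,\nu)$ times a polynomial in $\xi$ and $\sigma$.
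\item[(b)] $P_{i,k}(\xi,\eta)=-P_{k,i}(\eta,\xi)$ if both sides have degree at most two.
\item[(c)] If $\xi$ divides $P_k$ and $\deg P_{i,k}\le q-3$, then $P_{i,k}(\xi,0)=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\sigma^jw_l(\sigma)=[w_lx^j](\sigma)$, the annihilator of $w_l(\sigma)$ is generated by $\sigma^{d_l}$ and the $q$th powers of the variables. By induction on $k$ and the Jacobi identity,
\[
\Omega(P_i,\ldots,P_{i+k})\,w_{i+k+1}(\sigma)=P_k(\eta,\nu)\,[w_i(\xi),w_{k+1}(\sigma-\xi)].
\]
Comparing coefficients of $\nu^{r_k}$ proves the first assertion, and then~(a) for a list of consecutive symbols. By induction on the length, multiplying the first entry by $\xi$, or the last by $\sigma$, multiplies both $\Omega(W)$ and $\w W$ by that factor, while moving a factor changes neither. As no symbol is divisible by $\xi^3$, assertion~(a) follows for all windows. Assertion~(b) is anticommutativity. In~(c) we have $d_k<q$, and so $w_k(0)=[w_kx^{q-1}]=0$.
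\end{proof}

From now on $R=a\xi+b\nu$ denotes a nonzero linear form, and $\alpha=a-b$. We use the same notation with primes. Thus $R(\xi+\eta,\nu)=a\sigma-\alpha\nu$, and $\alpha\ne0$ whenever $R$ or $\xi R$ is a symbol. Directly from the definition,
\begin{equation}\label{eq:two}
\begin{gathered}
\w{R,R'}=a\alpha'\xi+ba'\sigma,\qquad \w{1,\xi R'}=\alpha'\xi+a'\sigma,\\
\w{R,1}=b,\qquad\w{1,R'}=\alpha',\qquad\w{1,1}=0.
\end{gathered}
\end{equation}

We write $U^{[h]}$ for $h$ consecutive entries equal to $U$. For $h,g\ge0$ with $h+g\ge1$ put
\begin{align*}
\Phi_{h,g}&=(-1)^h\left(\binom{h+g-1}{h}\xi+\binom{h+g-1}{g}\sigma\right),\\
\Psi_{h,g}(R)&=(-1)^h\left(\binom{h+g-1}{h}b-\binom{h+g-1}{g}\alpha\right).
\end{align*}
Note that $\Phi_{h,g}(\xi,0)=\pm\binom{h+g}{h}\xi$. For $h+g\ge2$ Pascal's rule gives
\begin{equation}\label{eq:pascal}
\begin{aligned}
\Phi_{h,g}(\xi,\eta+\nu)&=\Phi_{h,g-1}(\xi,\eta)-\Phi_{h-1,g}(\xi+\nu,\eta),\\
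\Psi_{h,g}&=\Psi_{h,g-1}-\Psi_{h-1,g},
\end{aligned}
\end{equation}
where terms with a negative index are zero. The next lemma follows from~\eqref{eq:two} and~\eqref{eq:pascal} by induction on $h+g$.

\begin{lemma}\label{lemma:formulas}
In the following formulas let $1\le h+g<j$ for brackets, and $2\le h+g\le j$ for $\Omega$.
\begin{itemize}
\item[(a)] If $P_2=\cdots=P_{j-1}=\nu$, then
\begin{gather*}
\w{\nu^{[h]},R,\nu^{[g]}}=-a\Phi_{h,g},\qquad \Omega(\nu^{[h]},R,\nu^{[g]})=-a\nu\Phi_{h,g},\\
\w{\nu^{[h]},1,\nu^{[g]}}=(-1)^{h+1}\binom{h+g}{h}.
\end{gather*}
\item[(b)] If $P_2=\cdots=P_{j-1}=1$, then $\w{1^{[h]},R,1^{[g]}}$ and $\Omega(1^{[h]},R,1^{[g]})$ both equal $\Psi_{h,g}(R)$.
\end{itemize}
\end{lemma}

Algebras of maximal class enter as follows.

\begin{lemma}\label{lemma:maxclass}
If $P_k\in\{1,\nu\}$ for all $k\ge2$, then $L$ is one of the algebras $\cT(M,X,Y)$. If $j\ge3$ and $P_2,\ldots,P_{j+1}\in\{1,\nu\}$ are all equal with the sole exception of $P_j$, then $j$ is even and $j\equiv0$.
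\end{lemma}

\begin{proof}
Suppose $P_k\in\{1,\nu\}$ for $2\le k<n$, where $n\le\infty$. For $i,k\ge2$ with $i+k\le n$ the polynomial $P_{i,k}$ is constant, because inductively the relevant $\Omega$ is a polynomial in $\nu$ alone. On a space $M$ with basis $X,Y$ and $e_k$ for $2\le k\le n$, define an anticommutative product by
\[
[X,Y]=e_2,\qquad[e_k,Y+\nu X]=P_ke_{k+1},\qquad[e_i,e_k]=P_{i,k}e_{i+k},
\]
products of degree above $n$ being zero. The elements $Y+\nu X,e_2,e_3,\ldots$ multiply with the same polynomial coefficients as $y(\nu),w_2(\nu),w_3(\nu),\ldots$. The coefficient in the Jacobi expression of any three of them has degree at most two and annihilates some $w_l(\sigma)$, so it is zero. Hence $M$ is a Lie algebra of maximal class, and the first assertion follows.

For the second take $n=j+2$. Name the generators $U,V$ so that $e=[VU^{j-1}]\ne0$. Then $[VU^iV]=0$ for $i<j-1$, $[eU]=0$, and $[eVU]\ne0$. The product of $[VU^{\lfloor j/2\rfloor}]$ with itself expands to $\pm[eV]$ if $j$ is odd, and to $\pm(j/2)[eVU]$ if $j$ is even.
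\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We say that $L$ {\em starts like $\cA(Q,\lambda)$} if $P_2=\cdots=P_Q=\nu$ and either $P_{Q+1}=\ell_\lambda$ with $\lambda\in\F\setminus\{1\}$, or $\lambda=1$, $P_{Q+1}=1$ and $r_{Q+2}=2$. Such algebras are determined in Section~\ref{sec:progression}. Here we show that every other Nottingham algebra appears in Theorem~\ref{thm:main}.

\subsection{A cubic symbol occurs only in $\cE(1)$ and $\cC$}
Suppose first that $r_2=3$, so that $w_2(\eta)$ is a multiple of $\eta^2$. Suppose $r_k=3\ne r_{k+1}$. Then $P_{k+1}$ is $1$ or a linear form $R'$, and $P_{k,2}$ is $2\xi^2$ or $\xi^2(\alpha'\xi+2a'\sigma)$, respectively. As $P_{k,2}\,w_{k+2}(\sigma)$ vanishes modulo $\eta^2$, we have $P_{k,2}\in(\eta^2,\sigma^d)$, where $d=d_{k+2}\ge3$. This excludes the first case. In the second,
\[
P_{k,2}\equiv(\alpha'+2a')\sigma^3-(3\alpha'+4a')\sigma^2\eta\pmod{\eta^2}.
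\]
Hence $3\alpha'+4a'=0$, and then $\alpha'+2a'\ne0$, so $d=3$ and $q=5$. It follows that $P_{k+1}=\ell_{-1}$. So $r_{k+2}\ne2$, and $d=3$ forces $r_{k+2}=3$.

On the other hand $r_k=r_{k+1}=3$ requires $-2=-1/2$, that is, $p=3$. So either $p=3$ and $L\cong\cE(1)$, or $q=5$ and the symbols $\ell_{-1}$ and $\xi^2\ell_2$ alternate. In the latter case $L$ is unique, and so it is $\cC$.

Now suppose $r_2\ne3$, whence $r_2\le1$. If a cubic symbol occurs, the first one ends a window $(R,\ell_{-1},\xi^2\ell_2)$. With $\varphi(t)=(\sigma-t)^2(\sigma+t)$ one computes $\w{\ell_{-1},\xi^2\ell_2}=-\varphi(\xi)$, and so
\[
\Omega(R,\ell_{-1},\xi^2\ell_2)=\bigl(2a\xi+b(\sigma-\nu)\bigr)\varphi(\nu)+(a\xi+b\nu)\varphi(\xi+\nu).
\]
The coefficient of $\nu^3$ is $3(a+b)\xi+b\sigma$, and must vanish by Lemma~\ref{lemma:rules}(a). Thus $b=0$ and $p=3$, so $q\ge9$ and $\Omega=a\xi^2(\sigma\nu+\xi^2-\xi\sigma-\sigma^2)$. This involves $\nu$ and does not vanish at $\eta=\nu=0$. It therefore contradicts Lemma~\ref{lemma:rules}(a), whether $P_2$ is constant or linear.

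From now on all symbols have degree at most two, and $r_2\le1$. We apply Lemma~\ref{lemma:rules}(a) without mention when $\deg\Omega\le2$.

\begin{lemma}\label{lemma:next}
A symbol has degree at most one if it follows $\ell_\mu$ or $\xi\ell_\mu$ with $\mu\in\F\cup\{\infty\}$ and $\mu\ne0$. The same holds if it follows a window $(R,\ell_0)$ with $b\ne0$, whose last entry comes from the symbol $\ell_0$ or $\xi\ell_0$.
\end{lemma}

\begin{proof}
The first assertion is in Proposition~\ref{prop:chains}(b). For the second, the coefficient of $\nu^3$ in $\Omega(R,\ell_0,\xi R')$ is $-2b\alpha'$, which contradicts Lemma~\ref{lemma:rules}(a).
\end{proof}

If $P_2=\ell_\lambda$ with $\lambda\in\F$, or if $P_2=1$ and $r_3=2$, then $L$ starts like some $\cA(1,\lambda)$. Two cases remain.

\subsection{The case where the third diamond has infinite type}\label{subsec:infinite}
Suppose $P_2=\nu$. If $P_k=\nu$ and $(\nu,R_2,\ldots,R_{k+1})$ is a window, then setting $\nu=0$ in Lemma~\ref{lemma:rules}(a) gives
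\begin{equation}\label{eq:centralizer}
\w{\nu,R_2,\ldots,R_k}\cdot R_{k+1}(\sigma,0)=0,
\end{equation}
provided this product has degree at most two. In particular, since $\w{\nu,1}=1$, consecutive symbols $\nu,1$ are followed by $\nu$ or by $\xi\nu$. In the latter case we rewrite the three as $(\nu,\ell_1,\nu)$.

\begin{lemma}\label{lemma:fill}
Let $P_2=\cdots=P_{j-1}=\nu$ with $j\ge3$. Consecutive symbols $\nu,\ell_\mu$ with $\mu\in\F\setminus\{1\}$, or $\nu,1,\xi\nu$ (where we put $\mu=1$), extend to a window $(\nu,\ell_\mu,\nu^{[j-2]})$.
\end{lemma}

\begin{proof}
Suppose we have reached $(\nu,\ell_\mu,\nu^{[g]})$ with $g\le j-3$, where $g\ge1$ if $\mu=1$. The next symbol has degree at most one by Lemma~\ref{lemma:next}. It is $\nu$ by~\eqref{eq:centralizer}, because $\Phi_{1,g}=-(g\xi+\sigma)\ne0$.
\end{proof}

By Lemma~\ref{lemma:maxclass} we may assume that some symbol after $P_1$ is neither $1$ nor $\nu$. Considering the first of these, we find $n\ge3$ such that $P_2,\ldots,P_{n-1}\in\{1,\nu\}$, and such that Lemma~\ref{lemma:fill} applies with $\nu,\ell_\lambda$ in positions $n-1,n$, for some $\lambda\in\F$. Let $j\le n$ be the least index past $1$ with $P_j\ne\nu$. Then $\ell_\lambda$ is followed by $j-2$ entries $\nu$.

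Suppose $j<n$. Then $P_j=1$ and $P_{j+1}=\nu$, so $j$ is even and $j\equiv0$ by Lemma~\ref{lemma:maxclass}. Let $h\ge1$ be the number of consecutive symbols $\nu$ just before position $n$. If $h<j-2$, then $\Omega(1,\nu^{[h]},\ell_\lambda,\nu)$ must be divisible by $P_{h+2}=\nu$, but its value at $\nu=0$ is $\Phi_{h,1}\ne0$. If $h\ge j-2$, then $\Omega(\nu^{[j-2]},\ell_\lambda,\nu,\nu)=-\nu\Phi_{j-2,2}$ must be free of $\nu$ because $P_j=1$. But the coefficient of $\xi$ in $\Phi_{j-2,2}$ is $\pm(j-1)\ne0$.

Hence $j=n$. For $1\le g\le n-2$ we have $P_{n,g+1}=-\xi$ and $P_{g+1,n}=-\Phi_{n-1-g,g}$. By Lemma~\ref{lemma:rules}(b) the latter vanishes at $\eta=0$, so $\binom{n-1}{g}\equiv0$. Thus $n-1$ is a power $Q$ of $p$, and $L$ starts like $\cA(Q,\lambda)$.

\subsection{The case where the third diamond has type $1$}
Suppose $P_2=1$ and $r_3\le1$. The constant $P_{2,2}=\w{1,P_3}$ vanishes by Lemma~\ref{lemma:rules}(b), so $P_3=1$. Moreover $[w_2(\eta),w_2(\nu)]=0$, and hence
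\begin{equation}\label{eq:commute}
P_{i,2}(\xi,\eta)\,P_{i+2,2}(\xi+\eta,\nu)\quad\text{is symmetric in $\eta$ and $\nu$}
\end{equation}
whenever it has degree at most two. Since $P_2=1$, the polynomials $\Omega$ of the windows of length three in the next proof must be free of $\nu$.

\begin{lemma}\label{lemma:ones}
Suppose $P_{m-2}=P_{m-1}=1\ne P_m$. Then $P_m$ is a linear form $R$, we have $P_{m+1}=1$ and $r_{m+2}\le1$, and $P_{m+2}=1$ if $b\ne0$.
\end{lemma}

\begin{proof}
As $\Omega(1,1,\xi R)=-\alpha(\xi+\nu)-a\sigma$ involves $\nu$, the symbol $P_m=R$ is linear. If $P_{m+1}=\xi R'$ then $R=\ell_0$, but $\Omega(1,\ell_0,\xi R')$ contains the term $-2\alpha'\xi\nu$.

Suppose $P_{m+1}=R'$ is linear. The coefficient of $\nu$ in $\Omega(1,R,R')$ is $-\alpha'(\alpha+a)$, so $R=\ell_2$. By Lemma~\ref{lemma:next} we may enter $P_{m+2}$ as a linear form $R''$, and~\eqref{eq:commute} with $i=m-1$ gives $a'\alpha''=0$. The coefficient of $\nu$ in $\Omega(\ell_2,R',R'')$ is then $-\alpha'\alpha''\xi-2(a'+b')a''\sigma$. Hence $P_{m+2}=1$ and $R'=\ell_{-1}$. We compute in turn
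\begin{gather*}
\w{1,\ell_2,\ell_{-1}}=-2\xi-3\sigma,\qquad\w{\ell_2,\ell_{-1},1}=3\xi+2\sigma,\\
\w{1,1,\ell_2,\ell_{-1}}=2\xi+4\sigma,\qquad\w{1,\ell_2,\ell_{-1},1}=-5\xi-5\sigma,\\
\Omega(1,1,\ell_2,\ell_{-1},1)=7\xi+9\sigma+\nu .
\end{gather*}
The last polynomial involves $\nu$, and equals $16\xi$ at $\eta=\nu=0$. This is impossible whatever $P_4$ is.

So $P_{m+1}=1$. Now~\eqref{eq:commute} and~\eqref{eq:two} exclude $P_{m+2}=\xi R''$. Finally, the coefficient of $\nu$ in $\Omega(R,1,R'')$ is $-2b\alpha''$.
\end{proof}

By Lemma~\ref{lemma:maxclass} we may assume there is a least $n\ge4$ with $P_n\notin\{1,\nu\}$. By Lemma~\ref{lemma:ones} every earlier symbol $\nu$ is preceded and followed by two symbols $1$. Hence $P_{n-2}=P_{n-1}=P_{n+1}=1$, and $P_n=\ell_\mu$ with $\mu\in\F\setminus\{1\}$. Let $j\le n$ be the least index past $1$ with $P_j\ne1$.

Consider consecutive symbols $R,1^{[g-1]},R'$ with $2\le g<j$, and put $\varepsilon=(-1)^{g+1}$. Lemma~\ref{lemma:formulas} gives
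\[
\Omega(R,1^{[g-1]},R')=\varepsilon a\alpha'\xi+ba'\sigma+(\varepsilon-1)b\alpha'\nu,
\]
so $g$ is odd if $b\ne0$. Put $U_h=\w{1^{[h]},R,1^{[g-1]},R'}$. For $1\le h\le j-g$,
\begin{equation}\label{eq:Omega_h}
\Omega(1^{[h]},R,1^{[g-1]},R')=\Psi_{h,g-1}(R)(a'\sigma-\alpha'\nu)-U_{h-1}(\xi+\nu,\eta).
\end{equation}
If $R$ is preceded by $h$ symbols $1$ and $h+g<j$, this is free of $\nu$. By induction on $h$ we then obtain
\begin{equation}\label{eq:U}
\Psi_{h,g-1}(R)=(-1)^h\varepsilon a,\qquad U_h=(-1)^h\bigl(\varepsilon a\alpha'\xi+(b+h\varepsilon a)a'\sigma\bigr),
\end{equation}
where the second formula also holds for $h=0$. If $g$ is odd then $R'$ is followed by $1$, by Lemma~\ref{lemma:ones}, and
\begin{equation}\label{eq:after}
\Omega(R,1^{[g-1]},R',1)=a\alpha'\xi+ba'(\sigma-\nu)-(a\xi+b\nu)(a'-g\alpha').
\end{equation}

\smallskip\noindent{\em Proof that $j=n$.}
Otherwise $P_j=\nu$, and $j$ is even with $j\equiv0$ by Lemma~\ref{lemma:maxclass}. Take $R'=P_n$, so $a'\ne0$, and let $R=P_{n-g}=\nu$ be the last symbol $\nu$ before it. If $g\ge j$ then $\Omega(1^{[j-1]},R',1)=\Psi_{j-1,1}(R')=-a'$ is not divisible by $P_j$. So $g<j$, and $g$ is odd. If $g+1=j$ then~\eqref{eq:after} is not divisible by $P_j$. If $g+1<j$ then~\eqref{eq:U} with $h=1$ gives $g\equiv0$. But then~\eqref{eq:after} equals $a'(\sigma-2\nu)$, while $P_{g+1}=1$. Each case is contradictory.

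\smallskip\noindent{\em Proof that $L\cong\cN(Q)$.}
Put $N=n-1\ge3$ and $R=P_n$, with $a=1$. Lemma~\ref{lemma:rules}(b) applied to $P_{n-1,2}=\alpha$ and $P_{2,n-1}=(-1)^{N}\alpha$ shows that $N$ is odd. Applied to $P_{n,2}=b$ and $P_{2,n}$ it gives
\begin{equation}\label{eq:alpha}
\Psi_{N-1,1}=-b,\qquad\text{that is,}\qquad(N+1)\alpha=2,
\end{equation}
where from now on $\Psi$ is evaluated at $R$.

Let $P_m=R$ be preceded by $N-1$ symbols $1$, as happens for $m=n$. We will show that $R=\ell_{-1}$, that $N$ is a power of $p$, and that the next symbol different from $1$ is $P_{m+N}=R$. Induction then gives $L\cong\cN(N)$.

Let $P_{m+g}$ be the next symbol different from $1$, where $2\le g\le\infty$. For $2\le i\le\min(g-1,N)$ the constant $\Omega(1^{[n-i]},R,1^{[i]})=\Psi_{n-i,i}$ is divisible by $P_n$, and so vanishes. By~\eqref{eq:pascal} and~\eqref{eq:alpha},
\begin{equation}\label{eq:diagonal}
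\Psi_{N-i,i}=-b\qquad\text{for }1\le i\le\min(g-1,N).
\end{equation}
If $g>N$ then $i=N$ gives $b=0$, and $i=N-1$ gives $\alpha=0$, which is false. Hence $g\le N$, and $R'=P_{m+g}$ is linear by Lemma~\ref{lemma:ones}.

We claim that $g$ is odd. For $m=n$ we have $U_0=P_{n,g+1}$ and $U_{N-g}=P_{g+1,n}$. Their coefficients of $\xi$, namely $\varepsilon\alpha'$ and $\alpha'$, agree by Lemma~\ref{lemma:rules}(b). For $m>n$ we already know $b=-1\ne0$. This proves the claim.

For $h=N-g+1$ the polynomial~\eqref{eq:Omega_h} is divisible by $P_n(\eta,\nu)$, so it vanishes at $\eta=\nu=0$. By~\eqref{eq:U} and~\eqref{eq:diagonal} this reads
\begin{equation}\label{eq:star}
\alpha'+(2b+N-g)a'=0,
\end{equation}
and in particular $a'\ne0$.

Suppose $g<N$. Then~\eqref{eq:U} with $h=1$ gives $gb=2$. As~\eqref{eq:after} is free of $\nu$ we get $\alpha'=ba'$, and~\eqref{eq:star} becomes $3b+N-g=0$. If $N-g=2$ it follows that $g\equiv-3$ and $N+1\equiv0$, against~\eqref{eq:alpha}. If $N-g\ge4$ then~\eqref{eq:U} gives $\Psi_{3,g-2}=\Psi_{3,g-1}+\Psi_{2,g-1}=0$, that is, $b\binom g3=\alpha\binom g2$. Multiplying by $6$, and using $gb=2$ and $g\alpha=g-2\ne0$, we find $g\equiv1$. Then $b=2$, and $N\equiv-3$ by~\eqref{eq:alpha}. So $3b+N-g=2$, a contradiction.

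Hence $g=N$. Now~\eqref{eq:diagonal} with $i=N-1$ gives $(N-1)b=1$, and with~\eqref{eq:alpha} this yields $N(N-3)\equiv0$. By~\eqref{eq:star} we have $\alpha'=-2ba'$. The vanishing of~\eqref{eq:after} at $\eta=\nu=0$ then gives $(2N+1)b+1=0$. If $N\equiv3$ then $b=1/2$, and so $p=3$. Thus $N\equiv0$ in every case, whence $b=-1$ and $R'=R=\ell_{-1}$. Finally, $\Psi_{n-i,i}=0$ says that $b\binom N{i-1}=\alpha\binom Ni$ for $2\le i<N$. So $\binom Ni\equiv0$ for $0<i<N$, and $N$ is a power of $p$.

\section{Nottingham algebras which start an arithmetic progression}\label{sec:progression}

The following result completes the proof of Theorem~\ref{thm:main}. For $Q>1$, the windows used in its first part correspond to relations which are expanded in~\cite[Section~6]{AM22}.

\begin{theorem}\label{thm:progression}
Suppose $L$ starts like $\cA(Q,\lambda)$. If $\lambda\ne0$ then $L\cong\cA(Q,\lambda)$. If $\lambda=0$ then $L$ is $\cA(Q,0)$ or $\cS(Q)$, or else $p=3$, $Q=1$ and $L\cong\cE(N)$ for some power $N\ge9$ of $3$.
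\end{theorem}

\subsection{Continuing the progression}
Let first $Q=1$. Suppose $(\ell_\mu,\ell_{\mu+\lambda+1},R')$ is a window, and write $R'=a'\ell_{\mu+2\lambda+2}+c\nu$. From~\eqref{eq:two} its $\Omega$ equals
\[
a'(\eta+\lambda\nu)\bigl(\mu(\eta+\nu)-(2\lambda+1)\xi\bigr)
+c\bigl(\xi^2+(1-\lambda)\xi\nu+\mu\nu\sigma\bigr).
\]
If $\lambda\ne1$ this vanishes at $\eta=\nu=0$, so $c=0$, wherever the window lies. If $\lambda=1$ we need only consider windows up to which $L$ has followed the progression. Here $\Omega$ is free of $\nu$, so $c\mu=0$. When $\mu=0$ we get $c=0$ from Lemma~\ref{lemma:rules}(c) with $k=3$. That applies because the relevant $P_{i,3}$ has degree at most two, unless the preceding type $-2$ equals $1$, in which case the degree is at most three and $q\ge9$.

By Lemma~\ref{lemma:next}, the progression therefore continues until it reaches type $1$, that is, a symbol $1$. This cannot happen if $\lambda=-1$. If the following symbol is quadratic, we move its factor $\xi$ back and continue. Otherwise we have a window $(\ell_{-\lambda},1,R')$, with
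\[
\Omega(\ell_{-\lambda},1,R')=-\lambda a'\sigma-\alpha'\xi+2\lambda\alpha'\nu.
\]
If $\lambda=1$ then $\alpha'=0$, so the last symbol is $1$, and $\w{\ell_{-1},1,1}=-1$ contradicts Lemma~\ref{lemma:rules}(c). If $\lambda\ne1$ then $\Omega$ is a multiple of $\eta+\lambda\nu$. Hence $\alpha'=-\lambda a'$ and $\Omega=-\lambda a'(\eta+(2\lambda+1)\nu)$. This forces $\lambda=0$, and then the last symbol is $1$.

Now let $Q>1$. Lemma~\ref{lemma:formulas} gives $\w{\nu,\ell_\mu,\nu^{[Q-1]}}=\eta$, and one more step of the recursion gives
\begin{equation}\label{eq:long}
\w{R,\nu^{[Q-1]},R'}=a\alpha'\xi+ba'\sigma.
\end{equation}
In particular $\w{R,\nu^{[Q-1]},1}=b$ and $\w{1,\nu^{[Q-1]},R'}=\alpha'$. By Lemmas~\ref{lemma:fill} and~\ref{lemma:next}, entries $\nu,\ell_\mu$ as in Lemma~\ref{lemma:fill} begin a window $(\nu,\ell_\mu,\nu^{[Q-1]},R')$, and
\[
\Omega(\nu,\ell_\mu,\nu^{[Q-1]},R')=\sigma\bigl(a'\eta-(\alpha'+\mu a')\nu\bigr).
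\]
This must be a multiple of $\eta+\lambda\nu$. (For $\lambda=1$ that is the same as being free of $\nu$.) Hence $R'=\ell_{\mu+\lambda+1}$. When this type is $1$, the symbol $1$ is followed by $\xi\nu$ or by $\nu$, as we saw in Subsection~\ref{subsec:infinite}. In the first case the progression continues. In the second $\Omega(\ell_{-\lambda},\nu^{[Q-1]},1,\nu)=-\lambda\nu$, which forces $\lambda=0$.

This proves Theorem~\ref{thm:progression} for $\lambda\ne0$.

\subsection{The case $\lambda=0$}
Here $L$, $\cA(Q,0)$ and $\cS(Q)$ share the symbols $P_1,\ldots,P_{2Q+1}$, the last of which is $1$. We have found two ways to continue after a symbol $1$. The {\em regular} continuation is $\xi\ell_2$ if $Q=1$ and $\xi\nu$ if $Q>1$. After it the progression runs on to the next symbol $1$. The {\em irregular} continuation is $1$ if $Q=1$ and $\nu$ if $Q>1$.

We claim that after an irregular continuation $L$ imitates $\cS(Q)$ for $Q$ steps, and then faces the same two alternatives. For $Q=1$ this holds because consecutive symbols $1,1$ give the window $(\ell_0,1)$. For $Q>1$ we have $\w{\nu^{[Q-1-g]},1,\nu^{[g]}}=\pm\binom{Q-1}g\ne0$, so~\eqref{eq:centralizer} shows that the symbol $1$ is followed by $Q-1$ symbols $\nu$. The next symbol cannot be a linear form $R'$, because $\w{1,\nu^{[Q-1]},R'}=\alpha'$ would contradict Lemma~\ref{lemma:rules}(c) with $k=Q+1$. So it is $1$, as claimed.

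\smallskip\noindent{\em Suppose the first continuation is regular.}
Then $\xi$ divides $P_{2Q+2}$. If $L\not\cong\cA(Q,0)$, let $P_m=1$ be the first symbol with an irregular continuation. Then $P_{m-2Q},\ldots,P_{m+1}$ are the first $2Q+2$ symbols of $\cS(Q)$, except that the first has an extra factor $\xi$ when $Q=1$ and $p=3$. Up to that factor, $P_{m-2Q,2Q+2}$ is therefore the polynomial $P_{1,2Q+2}$ of $\cS(Q)$. By Lemma~\ref{lemma:rules}(b), applied in $\cS(Q)$, the latter is $-1$ if $Q=1$ and $-\xi$ if $Q>1$. This contradicts Lemma~\ref{lemma:rules}(c) in $L$. Hence $L\cong\cA(Q,0)$.

\smallskip\noindent{\em Suppose the first continuation is irregular.}
Then $r_{2Q+2}\le1$. If $L\not\cong\cS(Q)$, some symbol $P_m=1$ has a regular continuation. Assume $Q>1$ or $p>3$. The finite types in the list $W=(P_m,\ldots,P_{m+2Q+2})$ are $1,2,3$ if $Q>1$, and $1,2,3,4,5$ if $Q=1$, and only the first of them equals $1$ in $\F$. So $W$ is also the list $(P_{2Q+1},\ldots,P_{4Q+3})$ of $\cA(Q,0)$, and the cubic form $\Omega(W)$ is the same in both algebras.

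In $\cA(Q,0)$ we have $r_{2Q+2}=2$, so the coefficient of $\nu^2$ in $\Omega(W)$ is by definition a nonzero multiple of $P_{2Q+1,2Q+3}$. That linear form is not zero. Indeed, in the construction of Section~\ref{sec:existence} the product $[\beta_{2Q+1}(\xi),\beta_{2Q+3}(\eta)]$ equals $\xi\beta_{4Q+4}(\sigma)$ if $Q>1$, and $(\eta-3\xi)\beta_8(\sigma)$ if $Q=1$. But in $L$ the same coefficient vanishes by Lemma~\ref{lemma:rules}(a). Hence $L\cong\cS(Q)$.

\subsection{The remaining case in characteristic three}
We are left with $p=3$, $Q=1$, $\lambda=0$, where the first continuation is irregular and some later one is regular. Each regular continuation produces the symbols $1,\xi\ell_2,\ell_0,1$. We rewrite them as $1,H,1,1$, where $H=\xi(\nu^2-\xi^2)$. After dropping the factor $\xi$ in position $2$, all entries from there on are $1$ or $H$, and two entries $H$ are at least three places apart. Let the first $H$ be in position $n\ge5$, and put $N=n-1$.

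One computes $\w{H,1}=\eta\Phi_{0,1}$ and $\w{1,H}=\eta\Phi_{1,0}$. Since $P_2(\eta,\nu)=\eta$ and $P_3=\cdots=P_N=1$, Equation~\eqref{eq:pascal} gives
\[
\w{1^{[h]},H,1^{[g]}}=\Phi_{h,g}\qquad\text{for }2\le h+g\le N.
\]
Suppose two successive entries $H$ are $g<N$ places apart. With $t=\xi+\eta$,
\[
\Omega(1,H,1^{[g-1]},H)=-\bigl((g-1)\xi+t\bigr)\,t\sigma(\sigma+t)-\w{H,1^{[g-1]},H}(\sigma-\eta,\eta).
\]
This has degree $4\le q-3$, so it is a polynomial in $\xi$ and $\sigma$. In the variables $\xi,\eta,\sigma$ the first term can therefore have no monomial divisible by $\xi\eta$. But its coefficients of $\xi\eta\sigma^2$ and $\xi\eta^2\sigma$ are $-(g+1)$ and $-(g-1)$, which cannot both vanish.

Thus each $H$ is followed by at least $N-1$ entries $1$. As $\xi$ divides $P_n$, Lemma~\ref{lemma:rules}(c) gives $\binom Ng\equiv0$ whenever $1^{[N-g]},H,1^{[g]}$ occur consecutively with $g\ge1$. The first $H$ provides such entries for all $0<g<N$, so $N$ is a power of $3$, and $N\ge9$. The value $g=N$ is impossible, so $H$ recurs exactly every $N$ places. Hence $L\cong\cE(N)$.

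This proves Theorem~\ref{thm:progression}. None of the algebras found has $(r_k,r_{k+1})=(2,3)$, so by Remark~\ref{rem:gamma} the proof of Theorem~\ref{thm:main} is complete.

\begin{proof}[Proof of Theorem~\ref{thm:earliest}]
By Theorem~\ref{thm:main}, $L$ is $\cA(Q,\lambda)$ or $\cS(Q)$ with $Q>1$ and $a=Q+1$, or else $L$ is some $\cT(M,X,Y)$. In the last case $\lambda=1$, and $a$ is the least integer such that $M_a$ and $M_2$ have different centralizers in $M_1$, with $a>2$. By~\cite[Theorem~5.5]{CMN}, in an infinite-dimensional graded Lie algebra of maximal class that integer is twice a power of $p$.
\end{proof}

\end{document}
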